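\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Cs}{\ensuremath{\mathrm{C}^\ast}}
\newcommand{\Otwo}{\mathcal{O}_2}
\newcommand{\K}{\mathcal{K}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
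\DeclareMathOperator{\Prim}{Prim}

\begin{document}

\title[Lifting actions on primitive ideal spaces]{A short proof of the lifting theorem for actions on primitive ideal spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Pagliero's theorem that, for a separable, nuclear, stable, $\Otwo$-stable \Cs-algebra $B$, all continuous actions of second-countable, locally compact groups on $\Prim(B)$ come from actions on $B$.
We lift countably many group elements, independently of one another, and adjoin one isometry to $\C_0(G,B)$ for each lift.
A single telescoping sum shows that the resulting algebra is nuclear and determines its ideals.
Besides Kirchberg's $\Otwo$-stable classification theorem, only basic \Cs-algebra theory is used.
\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction}

When does a group of symmetries of a primitive ideal space come from a group of symmetries of a \Cs-algebra?
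An automorphism $\theta$ of a \Cs-algebra $B$ determines a homeomorphism $\theta^\sharp:\p\mapsto\theta(\p)$ of the primitive ideal space $\Prim(B)$.
In the same way, an action $\beta:G\curvearrowright B$ determines a continuous action $\beta^\sharp:G\curvearrowright\Prim(B)$.
Here and below, actions on \Cs-algebras are point-norm continuous, and continuity of an action on a space means joint continuity.
Since tensoring with the Cuntz algebra $\Otwo$ and the compact operators $\K$ leaves $\Prim(B)$ unchanged, it is natural to look for a converse among algebras that absorb both.
Such a converse was obtained by Pagliero, and the purpose of this article is to give a short proof of it.

\begin{theoremintro}[{\cite[Theorem A]{Pag24}}]\label{thm:main}
Suppose that $B$ is a separable, nuclear \Cs-algebra with $B\cong B\otimes\Otwo\otimes\K$, and that $\gamma$ is a continuous action of a second-countable, locally compact group $G$ on $\Prim(B)$.
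Then $\gamma=\beta^\sharp$ for some action $\beta:G\curvearrowright B$.
\end{theoremintro}

By Kirchberg's $\Otwo$-stable classification theorem (see \cite{Gab20} and Theorem \ref{thm:classification}), each single homeomorphism of $\Prim(B)$ lifts to an automorphism of $B$.
This is the case $G=\Z$.
The difficulty in general is that the lifts of the homeomorphisms $\gamma_g$ need be neither multiplicative nor continuous in $g$.
The interest of Theorem \ref{thm:main} lies partly in the work of Pagliero and Szab\'o \cite{PS23}, who classified amenable, isometrically shift-absorbing, equivariantly $\Otwo$-stable actions on such algebras by the induced actions on primitive ideal spaces.
Theorem \ref{thm:main} is the main ingredient in computing the range of that invariant \cite[Theorem B]{Pag24}.

Kirchberg and Phillips \cite[Theorem 5.9]{KP23} proved a version of the theorem for certain non-Hausdorff compactifications of locally compact spaces, building on work of Harnisch and Kirchberg \cite{HK24}.
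The proof of the general case in \cite{Pag24} follows their idea.
It first lifts the homeomorphism $(t,\p)\mapsto(t,\gamma_t(\p))$ to an automorphism of $A=\C_0(G,B)$, and then constructs an equivariant $\ast$-homomorphism from $A$ to its multiplier algebra with prescribed behaviour on ideals.
To this map it associates a crossed product by $\Z$, whose ideals are computed by means of the structure theory of \cite{HK24}, Kishimoto's condition, and an ideal detection theorem for aperiodic actions.
Classification finally identifies the $\Otwo$-stabilisation of the crossed product with $B$.

We keep the algebra $A$ and the last step, and replace the rest by two observations.
The first is that no coherent choice of lifts is needed.
Let $G$ act on $A$ by left translation.
For a dense sequence $h_i\in G$ and \emph{arbitrary} lifts $\theta_i$ of $\gamma_{h_i}$, the automorphisms
\[
\sigma_i(f)(t)=\theta_i(f(th_i))
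\]
of $A$ commute with this action, and the ideals that they leave invariant form a copy of the ideal lattice of $B$, on which $G$ acts by $\gamma$.
The second is that adjoining to $A$ isometries that implement the $\sigma_i$ retains exactly these ideals.
This, and the nuclearity of the enlarged algebra, can be read off from one explicit formula (Lemma \ref{lem:reconstruction}).

Both observations have antecedents.
Ozawa and Suzuki used a free group with dense image in $G$, acting by translations that commute with $G$, to construct actions on simple \Cs-algebras \cite[proof of Theorem 6.6]{OS21}.
Our enlarged algebra is a concrete model of one of Pimsner's Toeplitz algebras \cite{Pi97}.
Nuclearity and gauge-invariant ideals of these algebras are treated in general by Katsura \cite{Kat04,Kat07}, and related simple examples by Kumjian \cite{Kum04}.
We do not rely on that theory.
Instead we combine compression by isometries, as in Cuntz's work \cite{Cun77}, with Popescu's noncommutative Poisson kernel \cite{Pop99}.
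Our contribution is the reduction of Theorem \ref{thm:main} to unrelated lifts of countably many elements, and the direct argument that this makes possible.

Section 1 introduces the enlarged algebra, and Section 2 establishes its nuclearity and ideal structure.
Theorem \ref{thm:main} is proved in Section 3.

\section{The algebra associated to a sequence of automorphisms}

This section sets up the construction and attaches to each element of the resulting algebra a matrix of coefficients.
Ideals are closed and two-sided, $\I(A)$ is the lattice of ideals of $A$, and c.p.c.\ stands for completely positive and contractive.

\begin{notation}\label{not:setup}
Throughout Sections 1 and 2, we fix an action $\alpha:G\curvearrowright A$ of a locally compact group on a separable \Cs-algebra, and automorphisms $\sigma_1,\sigma_2,\dots$ of $A$ that commute with every $\alpha_g$.
We assume that $\sigma_i=\id_A$ for all even $i$.
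We write $\I(A)^\sigma$ for the set of ideals $J$ with $\sigma_i(J)\subseteq J$ for all $i$.

These data define an action on $A$ of $G\times\mathbb{F}_\infty$, where $\mathbb{F}_\infty$ is the discrete free group on countably many generators.
Passing to a regular covariant representation, we may assume that $A$ acts faithfully on a Hilbert space $\Hil$, and that $\alpha_g=\Ad(u_g)$ and $\sigma_i=\Ad(w_i)$ for unitaries satisfying $u_gw_i=w_iu_g$.
Choose isometries $z_1,z_2,\dots$ on $\ell^2$ with mutually orthogonal ranges.
On $\Hil\otimes\ell^2$, identify $A$ with $A\otimes\one$ and put $s_i=w_i^*\otimes z_i$.
The $s_i$ are isometries with mutually orthogonal ranges, and
\begin{equation}\label{eq:relations}
as_i=s_i\sigma_i(a),\qquad s_i^*a=\sigma_i(a)s_i^*\qquad(a\in A).
\end{equation}

Let $W$ be the set of finite words in the letters $1,2,\dots$, including the empty word $\varnothing$.
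For $\mu=i_1\cdots i_k$, set
\[
|\mu|=k,\qquad s_\mu=s_{i_1}\cdots s_{i_k},\qquad \sigma_\mu=\sigma_{i_k}\circ\dots\circ\sigma_{i_1},
\]
with $s_\varnothing=\one$ and $\sigma_\varnothing=\id_A$.
Then $as_\mu=s_\mu\sigma_\mu(a)$, and $s_\mu^*s_\nu=0$ unless one of $\mu,\nu$ is an initial segment of the other.
\end{notation}

\begin{definition}[{cf.\ \cite{Pi97}}]
For $J\in\I(A)^\sigma$, let
\[
D_J=\overline{\operatorname{span}}\,\{s_\mu as_\nu^*\mid a\in J,\ \mu,\nu\in W\},
\]
and write $D=D_A$.
\end{definition}

\begin{lemma}\label{lem:algebra}
The space $D$ is a separable \Cs-algebra containing $A$, each $D_J$ is an ideal of $D$, and every ideal of $D$ is closed under left and right multiplication by $s_i$ and $s_i^*$.
Moreover, $\alpha$ extends to an action $\bar\alpha:G\curvearrowright D$.
\end{lemma}
\begin{proof}
Each $D_J$ is separable and self-adjoint, and contains $J$.
By \eqref{eq:relations},
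\[
(s_\kappa as_\rho^*)(s_\mu bs_\nu^*)=
\begin{cases}
s_{\kappa\lambda}\,\sigma_\lambda(a)b\,s_\nu^* & \text{if }\mu=\rho\lambda\text{ for some }\lambda\in W,\\
s_\kappa\, a\sigma_\lambda(b)\,s_{\nu\lambda}^* & \text{if }\rho=\mu\lambda\text{ for some }\lambda\in W,\\
0 & \text{otherwise.}
\end{cases}
\]
So $D$ is a \Cs-algebra and $D_J$ is an ideal.
The same relations show that $s_iD$ and $s_i^*D$ lie in $D$.
An ideal $I$ is self-adjoint and is the closed span of $DI$, which gives the third claim.
Finally, $u_g\otimes\one$ commutes with every $s_i$.
Hence $\bar\alpha_g=\Ad(u_g\otimes\one)$ sends $s_\mu as_\nu^*$ to $s_\mu\alpha_g(a)s_\nu^*$, and so defines a point-norm continuous action on $D$.
\end{proof}

\begin{lemma}\label{lem:coefficients}
For $x\in D$ and $\mu,\nu\in W$, the norm limit
\[
E_{\mu,\nu}(x)=\lim_{k\to\infty}s_{2k}^*s_\mu^*\,x\,s_\nu s_{2k}
\]
exists and belongs to $A$.
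For $a\in A$ and $\kappa,\rho\in W$, one has
\begin{equation}\label{eq:coefficients}
E_{\mu,\nu}(s_\kappa as_\rho^*)=
\begin{cases}
\sigma_\lambda(a) & \text{if }\mu=\kappa\lambda\text{ and }\nu=\rho\lambda\text{ for some }\lambda\in W,\\
0 & \text{otherwise.}
\end{cases}
\end{equation}
For every finite set $F\subseteq W$, the map $E_F:D\to M_F(A)$, $x\mapsto(E_{\mu,\nu}(x))_{\mu,\nu\in F}$, is c.p.c.
\end{lemma}
\begin{proof}
Let $x=s_\kappa as_\rho^*$, and let $j$ be an even letter that occurs in none of $\kappa,\rho,\mu,\nu$.
The word $\mu j$ is not an initial segment of $\kappa$, and $\nu j$ is not an initial segment of $\rho$.
So $s_{\mu j}^*xs_{\nu j}=0$ unless $\mu=\kappa\lambda$ and $\nu=\rho\lambda'$ for some words $\lambda,\lambda'$.
In that case, since $\sigma_j=\id_A$,
\[
s_{\mu j}^*xs_{\nu j}=s_{\lambda j}^*as_{\lambda'j}=s_{\lambda j}^*s_{\lambda'j}\,\sigma_{\lambda'}(a).
\]
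As $j$ occurs in neither $\lambda$ nor $\lambda'$, the product $s_{\lambda j}^*s_{\lambda'j}$ is $\one$ if $\lambda=\lambda'$, and $0$ otherwise.
This proves \eqref{eq:coefficients}.
The maps $x\mapsto s_{\mu j}^*xs_{\nu j}$ are linear contractions, so by density the limit exists and lies in $A$ for every $x\in D$.

If $j$ occurs in no word of $F$, the isometries $s_{\mu j}$, $\mu\in F$, have mutually orthogonal ranges.
Thus $x\mapsto(s_{\mu j}^*xs_{\nu j})_{\mu,\nu\in F}$ is c.p.c., and $E_F$ is a pointwise limit of such maps.
\end{proof}

\section{Nuclearity and ideal structure}

We now show that an element of $D$ can be recovered from its coefficients.
The operators $v_\mu$ below are the entries of Popescu's Poisson kernel for the row contraction $(rs_1,\dots,rs_n)$.

\begin{lemma}[{cf.\ \cite{Pop99}}]\label{lem:reconstruction}
For each $n\geq1$ there are a finite set $F_n\subseteq W$ and operators $v_{n,\mu}$, $\mu\in F_n$, in the $\ast$-algebra generated by the $s_i$, such that $\sum_{\mu\in F_n}v_{n,\mu}v_{n,\mu}^*\leq\one$ and
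\begin{equation}\label{eq:reconstruction}
x=\lim_{n\to\infty}\sum_{\mu,\nu\in F_n}v_{n,\mu}\,E_{\mu,\nu}(x)\,v_{n,\nu}^*
\end{equation}
in norm for every $x\in D$.
\end{lemma}
\begin{proof}
Fix $n$ and suppress it from the notation where possible.
Let $W_k$ be the set of words of length $k$ in the letters $1,\dots,n$, and put
\[
r=e^{-1/n},\qquad p_k=\sum_{\lambda\in W_k}s_\lambda s_\lambda^*,\qquad d=(\one-r^2p_1)^{1/2},\qquad v_\mu=r^{|\mu|}s_\mu d.
\]
The $p_k$ are projections, with $p_0=\one$, and they commute with $A$ by \eqref{eq:relations}.
So $d$ is a linear combination of $\one$ and $p_1$, and $av_\lambda=v_\lambda\sigma_\lambda(a)$ for $a\in A$.
Summing over $W_k$ and telescoping, we get
\begin{equation}\label{eq:telescope}
\sum_{k=0}^{m-1}\sum_{\lambda\in W_k}v_\lambda v_\lambda^*
=\sum_{k=0}^{m-1}\big(r^{2k}p_k-r^{2k+2}p_{k+1}\big)=\one-r^{2m}p_m
\end{equation}
for all $m\geq1$.
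Let $F_n=\bigcup_{k<n^2}W_k$.
The required inequality is the case $m=n^2$ of \eqref{eq:telescope}.
It shows that
\[
\psi_n:M_{F_n}(A)\to D,\qquad (a_{\mu,\nu})\mapsto\sum_{\mu,\nu\in F_n}v_\mu a_{\mu,\nu}v_\nu^*,
\]
is c.p.c.

The sum in \eqref{eq:reconstruction} is $\psi_n(E_{F_n}(x))$, and it depends linearly and contractively on $x$.
It therefore suffices to treat $x=s_\kappa as_\rho^*$.
Take $n$ so large that $\kappa,\rho\in F_n$, and put $m=n^2-\max(|\kappa|,|\rho|)$.
The words $\kappa\lambda$ and $\rho\lambda$ both lie in $F_n$ exactly when $\lambda\in W_k$ for some $k<m$.
Since $v_{\kappa\lambda}=r^{|\kappa|}s_\kappa v_\lambda$, and likewise for $\rho$, formulas \eqref{eq:coefficients} and \eqref{eq:telescope} give
\begin{align*}
\psi_n(E_{F_n}(x))
&=r^{|\kappa|+|\rho|}\,s_\kappa\Big(\sum_{k=0}^{m-1}\sum_{\lambda\in W_k}v_\lambda\sigma_\lambda(a)v_\lambda^*\Big)s_\rho^*\\
&=r^{|\kappa|+|\rho|}\,s_\kappa\, a\,(\one-r^{2m}p_m)\,s_\rho^*.
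\end{align*}
As $n\to\infty$, we have $r\to1$ and $r^{2m}=e^{-2m/n}\to0$, so this converges to $x$.
\end{proof}

\begin{theorem}\label{thm:ideals}
If $A$ is nuclear, then so is $D$.
Moreover, the map
\[
\I(D)\to\I(A)^\sigma,\qquad I\mapsto I\cap A,
\]
is an order isomorphism, and $\bar\alpha_g(I)\cap A=\alpha_g(I\cap A)$ for all $g\in G$ and $I\in\I(D)$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:reconstruction}, $\id_D$ is the point-norm limit of the compositions $\psi_n\circ E_{F_n}$ of c.p.c.\ maps through $M_{F_n}(A)$.
If $A$ is nuclear, these matrix algebras have the completely positive approximation property, and hence so does $D$.

Let $I\in\I(D)$ and $J=I\cap A$.
By Lemma \ref{lem:algebra} and the identity $\sigma_i(a)=s_i^*as_i$, we have $J\in\I(A)^\sigma$ and $D_J\subseteq I$.
If $x\in I$, then every $E_{\mu,\nu}(x)$ lies in $A$ and is a limit of elements of $I$, so it lies in $J$.
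By \eqref{eq:reconstruction}, $x\in D_J$.
Thus $I=D_{I\cap A}$.

Conversely, let $J\in\I(A)^\sigma$.
By \eqref{eq:coefficients}, $E_{\varnothing,\varnothing}$ fixes $A$ pointwise and maps $D_J$ into $J$.
Thus $D_J\cap A=J$.
The order preserving maps $I\mapsto I\cap A$ and $J\mapsto D_J$ are therefore inverse to each other.
The last assertion holds because $\bar\alpha_g$ restricts to the automorphism $\alpha_g$ of $A$.
\end{proof}

\section{Proof of the main theorem}

We first collect the results from the literature that we use, and then prove a lemma in point-set topology.

\begin{remark}\label{rem:facts}
Let $C$ and $C'$ be separable \Cs-algebras.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item\label{fact:open}
The map $I\mapsto U_I=\{\p\in\Prim(C)\mid I\not\subseteq\p\}$ is an order isomorphism from $\I(C)$ onto the lattice of open subsets of $\Prim(C)$; see \cite[Section 4.1]{Ped79}.
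One has $U_{\theta(I)}=\theta^\sharp(U_I)$ for $\theta\in\Aut(C)$, and $U_\p=\Prim(C)\setminus\overline{\{\p\}}$ for primitive $\p$.
\item\label{fact:prime}
The primitive ideals of $C$ are exactly the proper prime ideals; see \cite[Section 4.3]{Ped79}.
Primeness and the hull-kernel topology are defined in terms of inclusion.
So an order isomorphism $\I(C)\to\I(C')$ restricts to a homeomorphism $\Prim(C)\to\Prim(C')$.
\item\label{fact:product}
If $C$ is nuclear, then $(\p,\p')\mapsto\p\otimes C'+C\otimes\p'$ is a homeomorphism from $\Prim(C)\times\Prim(C')$ onto $\Prim(C\otimes C')$; see \cite[Propositions 2.16 and 2.17]{BK04}.
\end{enumerate}
\end{remark}

\begin{theorem}[{Kirchberg; see \cite[Theorem 6.13]{Gab20}}]\label{thm:classification}
Let $C$ and $C'$ be separable, nuclear, stable, $\Otwo$-stable \Cs-algebras.
For every homeomorphism $\varphi:\Prim(C)\to\Prim(C')$, there is an isomorphism $\eta:C\to C'$ with $\eta(\p)=\varphi(\p)$ for all $\p\in\Prim(C)$.
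\end{theorem}

\begin{lemma}\label{lem:topology}
Let $\gamma$ be a continuous action of a topological group $G$ on a space $X$, and let $(h_i)_{i\geq1}$ be a dense sequence in $G$.
Define $q:G\times X\to X$ and $T_i:G\times X\to G\times X$ by
\[
q(t,\p)=\gamma_t(\p),\qquad T_i(t,\p)=(th_i^{-1},\gamma_{h_i}(\p)).
\]
Then $V\mapsto q^{-1}(V)$ is an order isomorphism from the open subsets of $X$ onto the open sets $U\subseteq G\times X$ that satisfy $T_i(U)\subseteq U$ for all $i$.
\end{lemma}
\begin{proof}
Since $q$ is continuous and surjective, and $q\circ T_i=q$, the map is a well-defined order embedding.
Let $U$ be open with $T_i(U)\subseteq U$ for all $i$.
Suppose that $(t',\p')\in U$ and $q(t,\p)=q(t',\p')$.
The set
\[
\{h\in G\mid(th,\gamma_{h^{-1}}(\p))\in U\}
\]
is open, and it contains $t^{-1}t'$.
Hence it contains some $h_i$, and then
\[
(t,\p)=T_i(th_i,\gamma_{h_i^{-1}}(\p))\in U.
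\]
So $U$ is a union of fibres of $q$.
It follows that $U=q^{-1}(V)$ for the open set $V=\{\p\in X\mid(1_G,\p)\in U\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $X=\Prim(B)$, and choose a dense sequence $(h_i)_{i\geq1}$ in $G$ with $h_i=1_G$ for even $i$.
By Theorem \ref{thm:classification}, there are $\theta_i\in\Aut(B)$ with $\theta_i^\sharp=\gamma_{h_i}$, and we take $\theta_i=\id_B$ for even $i$.
On the separable, nuclear \Cs-algebra $A=\C_0(G,B)$, define
\[
\alpha_g(f)(t)=f(g^{-1}t),\qquad\sigma_i(f)(t)=\theta_i(f(th_i)).
\]
Then $\alpha$ is an action of $G$, and it commutes with each automorphism $\sigma_i$, because both compositions send $f$ to $t\mapsto\theta_i(f(g^{-1}th_i))$.
We are thus in the setting of Notation \ref{not:setup}.
Let $\bar\alpha:G\curvearrowright D$ be the action from Lemma \ref{lem:algebra}.

By Remark \ref{rem:facts}\ref{fact:product}, we may identify $G\times X$ with $\Prim(A)$, the point $(t,\p)$ being the ideal $\{f\mid f(t)\in\p\}$.
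In this picture,
\[
\alpha_g^\sharp(t,\p)=(gt,\p),\qquad
\sigma_i^\sharp(t,\p)=(th_i^{-1},\gamma_{h_i}(\p))=T_i(t,\p).
\]
Theorem \ref{thm:ideals}, Remark \ref{rem:facts}\ref{fact:open} and Lemma \ref{lem:topology} now provide order isomorphisms
\[
\I(D)\;\cong\;\I(A)^\sigma\;\cong\;\{\text{open subsets of }X\}\;\cong\;\I(B).
\]
The first intertwines $\bar\alpha$ and $\alpha$.
The second intertwines $\alpha$ and $\gamma$, since $q\circ\alpha_g^\sharp=\gamma_g\circ q$.
The third carries $\gamma$ to an action on $\I(B)$ that agrees with $\gamma$ on primitive ideals, since $\gamma_g(U_\p)=U_{\gamma_g(\p)}$.
By Remark \ref{rem:facts}\ref{fact:prime}, their composition restricts to a homeomorphism $\Prim(D)\to X$ that intertwines $\bar\alpha^\sharp$ and $\gamma$.

Put $C=D\otimes\Otwo\otimes\K$ and $\delta=\bar\alpha\otimes\id\otimes\id$.
The algebra $C$ is separable, stable and $\Otwo$-stable, and it is nuclear by Theorem \ref{thm:ideals}.
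As $\Otwo\otimes\K$ is simple, Remark \ref{rem:facts}\ref{fact:product} identifies $\Prim(C)$ equivariantly with $\Prim(D)$.
We obtain a homeomorphism $\varphi:\Prim(C)\to X$ with $\varphi\circ\delta_g^\sharp=\gamma_g\circ\varphi$ for all $g\in G$.
By Theorem \ref{thm:classification}, $\varphi$ is induced by an isomorphism $\eta:C\to B$.
Then $\beta_g=\eta\circ\delta_g\circ\eta^{-1}$ defines an action of $G$ on $B$, and
\[
\beta_g^\sharp=\varphi\circ\delta_g^\sharp\circ\varphi^{-1}=\gamma_g
\]
for all $g\in G$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK04}
{\'E}.~Blanchard and E.~Kirchberg.
\newblock Non-simple purely infinite \Cs-algebras: the Hausdorff case.
\newblock J. Funct. Anal. 207 (2004), no.~2, pp. 461--513.

\bibitem{Cun77}
J.~Cuntz.
\newblock Simple \Cs-algebras generated by isometries.
\newblock Comm. Math. Phys. 57 (1977), pp. 173--185.

\bibitem{Gab20}
J.~Gabe.
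\newblock A new proof of Kirchberg's $\Otwo$-stable classification.
\newblock J. reine angew. Math. 761 (2020), pp. 247--289.

\bibitem{HK24}
H.~Harnisch and E.~Kirchberg.
\newblock The inverse problem for primitive ideal spaces (2024).
\newblock arXiv:2401.05917.

\bibitem{Kat04}
T.~Katsura.
\newblock On \Cs-algebras associated with \Cs-correspondences.
\newblock J. Funct. Anal. 217 (2004), pp. 366--401.

\bibitem{Kat07}
T.~Katsura.
\newblock Ideal structure of \Cs-algebras associated with \Cs-correspondences.
\newblock Pacific J. Math. 230 (2007), pp. 107--145.

\bibitem{KP23}
E.~Kirchberg and N.~C. Phillips.
\newblock Minimal dynamical systems on prime \Cs-algebras (2023).
\newblock arXiv:2312.03980.

\bibitem{Kum04}
A.~Kumjian.
\newblock On certain Cuntz--Pimsner algebras.
\newblock Pacific J. Math. 217 (2004), pp. 275--289.

\bibitem{OS21}
N.~Ozawa and Y.~Suzuki.
\newblock On characterizations of amenable \Cs-dynamical systems and new examples.
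\newblock Selecta Math. 27 (2021), Article 92.

\bibitem{Pag24}
M.~Pagliero.
\newblock Continuous actions on primitive ideal spaces lift to \Cs-actions (2024).
\newblock arXiv:2406.04297.

\bibitem{PS23}
M.~Pagliero and G.~Szab{\'o}.
\newblock Classification of equivariantly $\Otwo$-stable amenable actions on nuclear \Cs-algebras.
\newblock J. Funct. Anal. 288 (2025), no.~2, Article 110683.

\bibitem{Ped79}
G.~K. Pedersen.
\newblock \Cs-algebras and their automorphism groups.
\newblock Academic Press (1979).

\bibitem{Pi97}
M.~V. Pimsner.
\newblock A class of \Cs-algebras generalizing both Cuntz--Krieger algebras and crossed products by $\Z$.
\newblock Fields Inst. Commun. 12 (1997), pp. 189--212.

\bibitem{Pop99}
G.~Popescu.
\newblock Poisson transforms on some \Cs-algebras generated by isometries.
\newblock J. Funct. Anal. 161 (1999), pp. 27--61.

\end{thebibliography}

\end{document}
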